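\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\ttree}{\widetilde{\mathcal{T}}}
\newcommand{\fix}{\mathcal{F}}
\newcommand{\Ends}{\mathrm{Ends}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\pf}{\medskip\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara.}\ }
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}{\bf\thesection.\ #1}\par\nopagebreak\medskip}

\title{{\large\bf A Short Proof of Kato's Realization Theorem\\
for Trees of Groups over $p$-adic Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\sect{Introduction}

Fix a $p$-adic field $K$. The fixed points of the elements of a finitely generated discrete subgroup $\Gamma\subset\PGL(2,K)$ span a subtree $\tree^*_\Gamma$ of the Bruhat--Tits tree. The quotient $T^*_\Gamma=\Gamma\backslash\tree^*_\Gamma$, labelled by stabilizers, is a graph of finite groups. It records both the structure of $\Gamma$ and the branch points on the curve that $\Gamma$ uniformizes (cf.\ \cite[2.13, 2.14]{Kat00}). For curves of genus zero this graph is a tree, and Kato considered the following

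\medskip
{\bf Question.} {\sl Which trees of finite groups $(T,G_\bullet)$ arise in this way, at least up to contraction?}

\medskip
His realization theorem \cite[Theorem 3.6]{Kat00} says that the {\it $*$-admissible} ones do. It is the tool behind his classification of $p$-adic triangle groups of Mumford type \cite{Kat99}. We give a short proof of the whole theorem, restated below as Theorem \ref{thm}.

The original proof has two halves. The first identifies the group $\Gamma$ generated by the $G_v$. It uses an induction on word length, five corollaries of that induction, a presentation theorem and the Bass--Serre tree. The second compares $\tree^*_\Gamma$ with $\Gamma\cdot T$. It treats hyperbolic and elliptic elements separately, unfolds the mirror of each elliptic element segment by segment, compares the ends of the two trees, and finally appeals to a contraction lemma adapted from \cite{CKK01}.

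Here each half becomes one short lemma. For the first, we map the coset graph of the amalgam to the Bruhat--Tits tree. The map is locally injective, hence injective, and we need to know only that the coset graph is connected. For the second, we show that the two trees are {\it equal}. Indeed, if the half-line towards a fixed point of $\gamma\in\Gamma$ left $\Gamma\cdot T$, then $\gamma$ would fix the vertex where it leaves, and admissibility at that vertex forbids this. So there is nothing to contract, and the last three assertions of the theorem need no further argument. The proof also shows that one of the five conditions of admissibility is redundant (Corollary \ref{cor}).

The device in the first lemma is classical. It is the one in Serre's proof of \cite[I.4.5, Theorem 10]{Ser80}, and Bass \cite[Proposition 2.7]{Bas93} developed it for general graphs of groups. We write the argument out and do not quote either result. Passing to the nearest vertex of an invariant subtree is also a standard device. What we add to \cite{Kat00} is the use of these devices here, the equality of the two trees, and the reduced criterion.

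Other criteria for realizing an amalgam as a discontinuous group are due to Herrlich \cite{Her80} and to van der Put and Voskuil \cite{vdPV04}; see the account in \cite{VvdP17}. Conder and Schillewaert \cite{CS22} treat two-generator groups by Klein--Maskit combination theorems. Kato later gave a criterion for graphs of groups \cite{Kat05}. We did not have the full texts of \cite{Her80}, \cite{vdPV04} and \cite{Kat05} at hand, so our detailed comparison is with \cite{Kat00}.

Section \ref{sec-trees} fixes the definitions. Section \ref{sec-real} contains the theorem and its proof, which uses no result from \cite{Kat00}. In Section \ref{sec-ex} we apply the reduced criterion to Kato's two examples.

\medskip
{\sl Notation and conventions.} The field $K$ is a finite extension of $\Q_p$, with residue field $k$. A {\it cell} of a graph is a vertex or an unoriented edge. We write $\Star_v(T)$ for the set of edges of $T$ at the vertex $v$. In a tree, $[v,w]$ is the segment between two vertices, $[v,z[$ is the half-line from a vertex to an end, and $]z,z'[$ is the line between two ends. The stabilizer of a cell $t$ in a group $H$ is $H_t$. The groups $Z_n$ and $D_n$ are cyclic of order $n$ and dihedral of order $2n$.

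\sect{Trees and groups}\label{sec-trees}

\para\label{bt}
{\sl Bruhat--Tits tree.} Let $\tree_K$ be the Bruhat--Tits tree of $\PGL(2,K)$. We use three standard facts about it (cf.\ \cite[II.1]{Ser80}).
\begin{itemize}
\item The stabilizer of a vertex is open in $\PGL(2,K)$.
\item The ends of $\tree_K$ are equivariantly identified with the points of $\PP^1(K)$.
\item For $\sigma\in\Star_v(\tree_K)$, the set of $z\in\PP^1(K)$ such that $[v,z[$ begins with $\sigma$ is open.
\end{itemize}
An element $\gamma\neq1$ of finite order has two fixed points on the projective line. When they are $K$-rational, the line of $\tree_K$ between them is called the {\it mirror} $M(\gamma)$.

\para\label{span}
{\sl The tree of a subgroup} (cf.\ \cite[2.4, 2.7]{Kat00}). For $H\subset\PGL(2,K)$, let $\fix_H$ be the set of points of $\PP^1(K)$ fixed by some element $\neq1$ of $H$, and let $\overline{\fix}_H$ be its closure. Put
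\[
\tree^*_H=\bigcup\;]z,z'[\qquad(z,z'\in\overline{\fix}_H,\ z\neq z').
\]
Two of these lines always share a half-line with a common third one, so $\tree^*_H$ is a subtree (possibly empty). It is stable under $H$, and it grows with $H$. We write $T^*_H=H\backslash\tree^*_H$.

\para\label{tog}
{\sl Trees of groups.} A {\it tree of groups} $(T,G_\bullet)$ is a non-empty tree $T$ with a finite group $G_t$ for each cell $t$ and an injection $G_\sigma\hookrightarrow G_v$ for each $\sigma\in\Star_v(T)$. Its {\it amalgam} $\varinjlim(T,G_\bullet)$ is the free product of the vertex groups, with the two images of each edge group identified.

For a subtree $T'\subseteq T$, one calls $(T',G_\bullet)$ a {\it contraction} of $(T,G_\bullet)$ if $\Ends(T')=\Ends(T)$ and the vertex groups increase along the path to $T'$ from any vertex outside $T'$. In particular, a tree of groups is a contraction of itself.

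\sect{Realization of a tree of groups}\label{sec-real}

\para\label{setting}
Let $(T,G_\bullet)$ be a tree of groups. Suppose given an embedding of trees $\iota\colon T\hookrightarrow\tree_K$, and embeddings $G_v\hookrightarrow\PGL(2,K)$ that agree on the edge groups. As in \cite[3.2]{Kat00}, $K$ is taken large enough that the fixed points of the elements $\neq1$ of the $G_v$ are $K$-rational. We identify $T$ and the groups $G_t$ with their images, and put
\[
\Gamma=\langle\,G_v\mid v\text{ a vertex of }T\,\rangle,
\qquad
\tree^*=\bigcup_{\gamma\in\Gamma}\gamma T .
\]
Let $\ttree$ be the smallest subtree of $\tree_K$ containing every $\tree^*_{G_v}$. For a vertex $x$ of $\ttree$, let $\widetilde G_x$ be the group generated by the stabilizers $(G_u)_x$, where $u$ runs over the vertices of $T$. For an edge $\sigma=[x,y]$ of $\ttree$, let $\widetilde G_\sigma=\widetilde G_x\cap\widetilde G_y$.

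\para\label{def}
{\bf Definition} (\cite[3.3, 3.4]{Kat00}). These data form an {\it admissible embedding} if the following hold for all vertices $v$ and edges $\sigma$ of $T$.
\begin{itemize}
\item[(A1)] $T\subseteq\ttree$.
\item[(A2)] Each $\gamma\neq1$ in $G_v$ has a $\Gamma$-conjugate whose mirror contains an edge of $T$.
\item[(A3)] $\widetilde G_v=G_v$.
\item[(A4)] $\widetilde G_\sigma=G_\sigma$.
\item[(A5)] The natural map $\Star_v(T)\to G_v\backslash(G_v\cdot\Star_v(\ttree))$ is bijective.
\end{itemize}
A tree of groups is {\it $*$-admissible} if it has an admissible embedding and its amalgam is finitely generated.

\para\label{thm}
{\bf Theorem.} {\sl Let $(T,G_\bullet)$ be $*$-admissible, and fix an admissible embedding. Then:
\begin{itemize}
\item[\rm(1)] $\Gamma$ is finitely generated and discrete, and the natural map $\varinjlim(T,G_\bullet)\to\Gamma$ is an isomorphism.
\item[\rm(2)] $\tree^*$ is a tree, and $\Gamma\backslash\tree^*\cong T$.
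\item[\rm(3)] $\iota$ is a section of $\tree^*\to T$, and $(T,\Gamma_\bullet)=(T,G_\bullet)$.
\end{itemize}
Moreover $\tree^*_\Gamma=\tree^*$. In particular $\tree^*_\Gamma\subseteq\tree^*$, and:
\begin{itemize}
\item[\rm(4)] $T^*_\Gamma\hookrightarrow T$ induces a bijection on ends.
\item[\rm(5)] $\iota$ restricts to a section of $\tree^*_\Gamma\to T^*_\Gamma$, and the resulting tree of groups $(T^*_\Gamma,\Gamma_\bullet)$ is the restriction of $(T,G_\bullet)$.
\item[\rm(6)] $(T^*_\Gamma,\Gamma_\bullet)$ is a contraction of $(T,G_\bullet)$.
\end{itemize}}

\para\label{local}
Apart from (A1), the proof uses only the following three properties of each vertex $v$ of $T$.
\begin{itemize}
\item[(L1)] $G_v$ fixes $v$, and the stabilizer in $G_v$ of each $\sigma\in\Star_v(T)$ is $G_\sigma$.
\item[(L2)] Distinct edges in $\Star_v(T)$ lie in distinct $G_v$-orbits.
\item[(L3)] For $z\in\fix_{G_v}$, the first edge of $[v,z[$ lies in $G_v\cdot\Star_v(T)$.
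\end{itemize}
They hold for an admissible embedding. By (A3), $G_v$ is generated by elements fixing $v$. An element of $G_v$ fixes $\sigma=[v,w]$ exactly when it lies in $\widetilde G_w$, and $G_v\cap\widetilde G_w=G_\sigma$ by (A3) and (A4). This gives (L1). Property (L2) is the injectivity in (A5). For (L3), note that $v$ is a vertex of $\ttree$ by (A1) and that $z$ is an end of $\ttree$. Hence $[v,z[\;\subseteq\ttree$, and the surjectivity in (A5) applies.

\medskip
Write $A=\varinjlim(T,G_\bullet)$, and let $\varphi\colon A\to\Gamma$ be the natural surjection. The composite $G_t\to A\to\Gamma$ is the given embedding. So we may regard each $G_t$ as a subgroup of $A$, on which $\varphi$ is injective.

\para\label{lem1}
{\bf Lemma.} {\sl Assume {\rm(L1)} and {\rm(L2)}. Then $\tree^*$ is connected, and for $a\in A$ and cells $t,t'$ of $T$,
\[
\varphi(a)\,t=t'\quad\Longleftrightarrow\quad t=t'\ \text{ and }\ a\in G_t .
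\]}

\pf
Let $X$ be the graph whose cells are the pairs $(aG_t,t)$, with $a\in A$ and $t$ a cell of $T$. For $\sigma=[v,w]$, the edge $(aG_\sigma,\sigma)$ joins $(aG_v,v)$ to $(aG_w,w)$. The group $A$ acts on $X$ on the left. By (L1),
\[
f\colon X\longrightarrow\tree_K,\qquad f(aG_t,t)=\varphi(a)\,t
\]
is a well-defined equivariant morphism of graphs, with image $\tree^*$. We must show that $X$ is connected and that $f$ is injective.

The cells $(G_t,t)$ form a copy of $T$ in $X$. The component containing this copy is stable under each $G_v$, because $G_v$ fixes its vertex $(G_v,v)$. It is therefore stable under $A$, and so it is all of $X$.

Next, $f$ is injective on the edges at any vertex. By equivariance it suffices to consider $(G_v,v)$. The edges there are the $(gG_\sigma,\sigma)$ with $g\in G_v$ and $\sigma\in\Star_v(T)$. If $g\sigma=g'\sigma'$, then $\sigma=\sigma'$ by (L2), and then $gG_\sigma=g'G_\sigma$ by (L1).

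Hence $f$ sends a shortest path between two distinct vertices of $X$ to a path without backtracking. In the tree $\tree_K$ such a path is not closed, so $f$ is injective on vertices. Two edges with the same image then share a vertex, and so they coincide.
\qed

\para\label{lem2}
{\bf Lemma.} {\sl Assume {\rm(A1)} and {\rm(L1)--(L3)}. Then $\tree^*=\tree^*_\Gamma$.}

\pf
The subtree $\tree^*_\Gamma$ contains every $\tree^*_{G_v}$, so $T\subseteq\ttree\subseteq\tree^*_\Gamma$ by (A1). Since it is $\Gamma$-stable, it contains $\tree^*$.

Suppose it is larger. Being connected, it has an edge $\sigma$ which is not in $\tree^*$ but has an extremity $v$ in $\tree^*$. After translating by $\Gamma$, we may assume $v\in T$. The ends lying beyond $\sigma$, as seen from $v$, form an open set. This set meets $\overline{\fix}_\Gamma$, because $\sigma$ is an edge of $\tree^*_\Gamma$. It therefore contains a fixed point $z$ of some $\gamma\neq1$ in $\Gamma$.

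By Lemma \ref{lem1}, $\tree^*$ is connected, so it lies entirely on the same side of $\sigma$ as $v$. Thus $[v,z[$ meets $\tree^*$ only in $v$, and every half-line from $\tree^*$ to $z$ passes through $v$. Applying $\gamma$ to the first statement, we see that $[\gamma v,z[$ meets $\tree^*$ only in $\gamma v$. By the second, it contains $v$. So $\gamma v=v$, and Lemma \ref{lem1} gives $\gamma\in G_v$. Now (L3) puts $\sigma$ in $G_v\cdot\Star_v(T)\subseteq\tree^*$, a contradiction.
\qed

\para\label{proof}
{\sl Proof of Theorem \ref{thm}.} Fix a vertex $v$ of $T$. By Lemma \ref{lem1}, the kernel of $\varphi$ lies in $G_v$, where $\varphi$ is injective. So $\Gamma\cong A$, and $\Gamma$ is finitely generated. The same lemma says that $\tree^*$ is a tree, that each $\Gamma$-orbit of its cells has exactly one member in $T$, and that $\Gamma_t=G_t$ for each cell $t$ of $T$. In particular $\Gamma$ meets the open stabilizer of $v$ in the finite group $G_v$, so it is discrete. This proves (1), (2) and (3).

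Lemma \ref{lem2} gives $\tree^*_\Gamma=\tree^*$. Hence $(T^*_\Gamma,\Gamma_\bullet)=(T,G_\bullet)$, and (4), (5) and (6) follow.
\qed

\para
{\bf Remark.} In \cite[2.7]{Kat00}, the tree $\tree^*_\Gamma$ is defined after enlarging $K$, if necessary, so that all fixed points of $\Gamma$ are rational. In the theorem no enlargement is needed, so that tree is the one defined in \ref{span}. Indeed, an automorphism of a tree that inverts no edge either fixes a vertex or translates a line \cite[I.6.4]{Ser80}. By Lemma \ref{lem1} this applies to each $\gamma\neq1$ in $\Gamma$ acting on $\tree^*$. In the first case $\gamma$ is conjugate into some $G_v$, and its fixed points are rational by \ref{setting}. In the second case its two fixed points are the ends of the line, which lie in $\PP^1(K)$.

\medskip
The two lemmas also shorten the verification of admissibility. Once (A1) is known, one only has to look at the action of each finite group $G_v$ on the edges at its own vertex.

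\para\label{cor}
{\bf Corollary.} {\sl Data as in \ref{setting} form an admissible embedding if and only if they satisfy {\rm(A1)} and {\rm(L1)--(L3)}. In particular, {\rm(A2)} follows from the other four conditions of Definition \ref{def}.}

\pf
Necessity was shown in \ref{local}, without using (A2). Conversely, assume (A1) and (L1)--(L3), so that both lemmas apply. For a cell $t$ of $T$ we have $G_t\subseteq\widetilde G_t\subseteq\Gamma_t=G_t$, which gives (A3) and (A4). Since $\ttree\subseteq\tree^*_\Gamma=\tree^*$, Lemma \ref{lem1} gives
\[
\Star_v(T)\subseteq\Star_v(\ttree)\subseteq\Star_v(\tree^*)=G_v\cdot\Star_v(T).
\]
Together with (L2), this is (A5). Finally, every mirror lies in $\tree^*_\Gamma=\Gamma\cdot T$, so any one of its edges can be translated into $T$. This is (A2).
\qed

\sect{Examples}\label{sec-ex}

Both examples are Kato's \cite[\S4]{Kat00}; we only redo the verification. Recall that $\Star_v(\tree_K)\cong\PP^1(k)$. If $\theta$ has finite order and $v\in M(\theta)$, then in a suitable coordinate $\theta$ acts on this set as multiplication by the reduction of a root of unity of the same order. Hence:

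\medskip
$(*)$ {\sl $\langle\theta\rangle$ fixes the two edges of $M(\theta)$ at $v$, and the stabilizer in $\langle\theta\rangle$ of any other edge at $v$ is its Sylow $p$-subgroup.}

\para
{\sl Free product.} Let $\gamma$ and $\delta$ have orders $n,m>1$ prime to $p$, and disjoint mirrors. Let $T$ consist of the two mirrors and the segment joining them. Attach $\langle\gamma\rangle$ to the cells of $M(\gamma)$, $\langle\delta\rangle$ to those of $M(\delta)$, and the trivial group to the rest. Then $T=\ttree$, and (L1)--(L3) follow from $(*)$. So $\langle\gamma,\delta\rangle$ is discrete and isomorphic to $Z_n*Z_m$, and its tree of groups is exactly $(T,G_\bullet)$.

\para
{\sl Triangle group.} Let $p=2$, let $n\geq3$ and $m\geq1$ be odd, and suppose $K$ contains the $nm$-th roots of unity. Let $\zeta$ be a primitive $n$-th root of unity, and put $\gamma(z)=\zeta z$ and $\chi(z)=1/z$. Choose $\theta$ of order $2m$ fixing $1$ and $-1$, so that $\theta^m=\chi$.

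Let $T$ be the union of the three lines between $\infty$, $1$ and $-1$. Let $v_0$ be the class of the standard lattice, and $v_1$ the centre of $T$. These vertices are distinct, because $1=-1$ in $k$. Attach $D_n=\langle\gamma,\chi\rangle$ to $v_0$, $\langle\gamma\rangle$ to the other cells of $[v_0,\infty[$, $\langle\theta\rangle$ to the cells of $]1,-1[$, and $\langle\chi\rangle$ to the remaining cells, which lie between $v_0$ and $v_1$.

The three ends of $T$ are ends of $\ttree$, so (A1) holds. At $v_0$ the edges of $T$ are $\infty,1\in\PP^1(k)$. Their stabilizers in $D_n$ are $\langle\gamma\rangle$ and $\langle\chi\rangle$, and their orbits are $\{0,\infty\}$ and the set of $n$-th roots of unity. The fixed points of $D_n$ are $0$, $\infty$ and the $\pm\zeta^i$, and these reduce into the two orbits. So (L1)--(L3) hold at $v_0$. At $v_1$ they follow from $(*)$. At any other vertex the group fixes both edges of $T$, equals both edge groups, and has its fixed points in the directions of these edges.

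Thus $\langle\gamma,\theta\rangle$ is discrete and isomorphic to $D_n*_{Z_2}Z_{2m}$. Its tree of groups is $(T,G_\bullet)$, whose three ends carry cyclic groups of orders $n$, $2m$ and $2m$.

\begin{small}
\begin{thebibliography}{VvdP17}

\bibitem[Bas93]{Bas93}
H.~Bass, Covering theory for graphs of groups, J.\ Pure Appl.\ Algebra {\bf 89} (1993), 3--47.

\bibitem[CKK01]{CKK01}
G.~Cornelissen, F.~Kato, A.~Kontogeorgis, Discontinuous groups in positive characteristic and automorphisms of Mumford curves, Math.\ Ann.\ {\bf 320} (2001), 55--85.

\bibitem[CS22]{CS22}
M.~J.~Conder, J.~Schillewaert, Discrete two-generator subgroups of $\mathrm{PSL}_2$ over non-archimedean local fields, arXiv:2208.12404.

\bibitem[Her80]{Her80}
F.~Herrlich, Endlich erzeugbare $p$-adische diskontinuierliche Gruppen, Arch.\ Math.\ {\bf 35} (1980), 505--515.

\bibitem[Kat99]{Kat99}
F.~Kato, $p$-adic Schwarzian triangle groups of Mumford type, arXiv:math/9908174.

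\bibitem[Kat00]{Kat00}
F.~Kato, Graph theoretic construction of discrete groups over $p$-adic fields, arXiv:math/0006080.

\bibitem[Kat05]{Kat05}
F.~Kato, Non-Archimedean orbifolds covered by Mumford curves, J.\ Algebraic Geom.\ {\bf 14} (2005), 1--34.

\bibitem[Ser80]{Ser80}
J.-P.~Serre, {\it Trees}, Springer, 1980.

\bibitem[vdPV04]{vdPV04}
M.~van der Put, H.~H.~Voskuil, Discontinuous subgroups of $\PGL_2(K)$, J.\ Algebra {\bf 271} (2004), 234--280.

\bibitem[VvdP17]{VvdP17}
H.~H.~Voskuil, M.~van der Put, Mumford curves and Mumford groups in positive characteristic, arXiv:1707.03644.

\end{thebibliography}
\end{small}

\end{document}
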